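\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\os}{\overline{\sigma}}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\up}{\underline{p}}

\begin{document}

\title[Dynkin Games under Model Uncertainty]{A Short Proof of the Error Estimate for Dynkin Games under Model Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a short proof of the theorem of Dolinsky and Gottesman that trinomial trees approximate Dynkin games under volatility uncertainty with error $O(n^{-1/4})$. In place of a Skorokhod embedding we use an explicit greedy rule, along which the penalized tree value is a super--martingale. The same argument proves that the continuous time game has a value and gives nearly optimal strategies.
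\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
In this paper we revisit the numerical scheme of Dolinsky and Gottesman \cite{DG} for a stopping game in which the volatility is only known to lie in an interval. Player 1 stops at $\gamma$, Player 2 stops at $\tau$, and the first owes the second
\begin{equation}\label{payoff}
H(\gamma,\tau):=\mathbb I_{\gamma<\tau}X_\gamma+\mathbb I_{\tau\le\gamma}Y_\tau+\int_0^{\gamma\wedge\tau}Z_u\,du,
\end{equation}
where $X,Y,Z$ are functions of time and of the current price of an asset. The main theorem of \cite{DG} says that a recombining trinomial tree with $n$ steps gives the value of this game up to $O(n^{-1/4})$.

The proof in \cite{DG}, the only one we know of, embeds the tree in the price process. For each continuous model it uses a two--stage exit rule, whose radius is selected implicitly so that every step has a prescribed mean duration. A second embedding realizes each tree measure by a continuous model. The discrete game is then transferred to the filtration of the embedding, and fourth moment maximal estimates control the random times. The existence of the value is taken from Bayraktar and Yao \cite{BY}.

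Our main observation is that the law of the tree need not be reproduced. A trinomial step is a mixture of two actions: do nothing, or wait until the price reaches a neighboring node. We add to the tree value a quadratic penalty on the gap between real time and tree time, chosen so that the mixture does not increase the sum on average. Then one of the two actions does not increase it either. So we do nothing whenever this does not increase the sum, and we wait otherwise. This rule does not involve the probability measure, and it produces a super--martingale. The two choices of sign for the tree value give the two halves of the theorem.

Thus one pathwise rule replaces both embeddings, there is no identification of laws or of filtrations, and the maximal estimates for the random times are replaced by the expansion of a square in a single step. Since we bound the upper value from above and the lower value from below, \cite{BY} is not needed. We use only It\^o's formula, optional stopping, and the inequalities of Doob and Burkholder--Davis--Gundy.

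Exit times from a grid were used for error estimates in stopping problems in \cite{Ki,BDG,DG}. From \cite{DG} we keep the way of bounding their moments and of converting a tree stopping time into a continuous one. Replacing a mixture by its better component is the method of conditional expectations from combinatorics \cite{ES,R}. The quadratic penalty is borrowed from the doubling of variables for Hamilton--Jacobi equations \cite{CL}, and the construction is close in spirit to control with a guide \cite{KS,A}. Here only the time variable is doubled. A different route to error bounds, through regularity of value functions and mollification, is due to Krylov; see \cite{Kr,JPR}, and \cite{BMZ,J} for games with one obstacle. We need neither of these two steps.

Section \ref{sec:2} describes the two games and states the result. Section \ref{sec:3} introduces the greedy rule, and Section \ref{sec:4} deduces the theorem. Two elementary estimates are postponed to Section \ref{sec:5}.

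\section{Preliminaries and Main Result}\label{sec:2}
Let $B$ be the canonical process on $C(\mathbb R_+,\mathbb R)$ and $\{\mathcal F_u\}_{u\ge0}$ its natural filtration. Write $\mathcal T_u$ for the stopping times bounded by $u$. Fix $I=[\us,\os]$ with $0<\us\le\os<\infty$. Let $\mathcal P$ consist of the probability measures under which $B$ is a strictly positive martingale with
\[
B_0=1,\qquad d\langle B\rangle_u=\sigma_u^2B_u^2\,du,\qquad \sigma_u\in I.
\]
The price started from $s\ge0$ is $sB$. For $s>0$ its possible laws form the set $\mathcal P^{(I)}_s$ of \cite{DG}.

Let $f,g,h:[0,T]\times\mathbb R_+\to\mathbb R$ with $f\le g$, and assume that each $\varphi\in\{f,g,h\}$ satisfies
\begin{equation}\label{lip}
|\varphi(t_1,x_1)-\varphi(t_2,x_2)|\le L\big((1+x_1)|t_1-t_2|+|x_1-x_2|\big).
\end{equation}
After enlarging $L$ we also have $|\varphi(t,x)|\le L(1+x)$. The game started at $(t,s)$ has the payoff (\ref{payoff}) with $X_u=g(t+u,sB_u)$, $Y_u=f(t+u,sB_u)$ and $Z_u=h(t+u,sB_u)$. Its lower and upper values are
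\begin{align*}
\underline V^{(I)}(t,s)&:=\sup_{P\in\mathcal P}\ \sup_{\tau\in\mathcal T_{T-t}}\ \inf_{\gamma\in\mathcal T_{T-t}}E_P[H(\gamma,\tau)],\\
\overline V^{(I)}(t,s)&:=\inf_{\gamma\in\mathcal T_{T-t}}\ \sup_{P\in\mathcal P}\ \sup_{\tau\in\mathcal T_{T-t}}E_P[H(\gamma,\tau)].
\end{align*}

We turn to the trees of \cite{DG}. For $n\in\mathbb N$ put
\[
\delta:=\frac{T-t}{n},\qquad a:=\os\sqrt\delta,\qquad \up:=e^{-4a}\,\us^2/\os^2,\qquad \varphi_k(x):=\varphi(t+k\delta,x).
\]
A tree model is a walk $S_0=s,S_1,\dots,S_n$ in which, given the past, $S_{k+1}/S_k$ equals $e^a$, $e^{-a}$, $1$ with probabilities $\frac{p}{1+e^a}$, $\frac{pe^a}{1+e^a}$, $1-p$. Here $p\in[\up,1]$ may depend on $k$ and on the past. For stopping times $\zeta,\eta\le n$ of the walk, chosen by Players 1 and 2, the payoff is
\[
\mathbb I_{\zeta<\eta}\,g_\zeta(S_\zeta)+\mathbb I_{\eta\le\zeta}\,f_\eta(S_\eta)+\delta\sum_{k<\zeta\wedge\eta}h_k(S_k).
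\]
The lower and upper values are defined as above, with the tree models in place of $\mathcal P$. Set $J_n:=f_n$ and, for $k<n$,
\begin{align*}
\Gamma^p_k(x)&:=\delta h_k(x)+(1-p)J_{k+1}(x)+p\,\frac{J_{k+1}(xe^a)+e^aJ_{k+1}(xe^{-a})}{1+e^a},\\
\Gamma_k(x)&:=\max_{\up\le p\le1}\Gamma_k^p(x),\qquad J_k:=\max\big(f_k,\min(g_k,\Gamma_k)\big).
\end{align*}
Then $f_k\le J_k\le g_k$ for all $k$, and for $k<n$
\begin{equation}\label{dp}
J_k\ge\Gamma_k\ \text{ on }\{J_k<g_k\},\qquad J_k\le\Gamma_k\ \text{ on }\{J_k>f_k\}.
\end{equation}
So $J_k(S_k)+\delta\sum_{i<k}h_i(S_i)$ is a super--martingale in every tree model until $J$ meets $g$. In a model which always uses a maximizing $p$, it is a sub--martingale until $J$ meets $f$. By optional stopping, both values of the discrete game equal
\[
V^{I,n}(t,s):=J_0(s).
\]
The following is Theorem 2.2 of \cite{DG}, together with the existence of the value.

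\begin{thm}\label{main}
The functions $\underline V^{(I)}$ and $\overline V^{(I)}$ coincide. Their common value $V^{(I)}$ satisfies
\[
|V^{I,n}(t,s)-V^{(I)}(t,s)|\le C(1+s)n^{-1/4}
\]
for all $n\in\mathbb N$ and $(t,s)\in[0,T]\times\mathbb R_+$, where $C$ depends only on $I$, $L$ and $T$.
\end{thm}

\section{A Greedy Rule under Model Uncertainty}\label{sec:3}
From now on $C$ denotes constants which depend only on $I$, $L$ and an upper bound for $T$. The case $t=T$ is trivial. Otherwise, replace $T$ by $T-t$ and each $\varphi\in\{f,g,h\}$ by $(u,x)\mapsto\varphi(t+u,sx)/(1+s)$. This preserves $L$ and divides all the values by $1+s$, so we may assume that
\[
t=0,\qquad s=1.
\]
Fix $n$, and note that $\delta\le C/n$ and $a\le Cn^{-1/2}$. For $u>T$ put $h(u,x):=h(T,x)$. We write $E_\theta$ for $E_P(\,\cdot\,|\mathcal F_\theta)$, and $\min\emptyset=\inf\emptyset=\infty$.

For a stopping time $\theta$ let
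\[
\rho(\theta):=\inf\{u\ge\theta:\ B_u=e^{a}B_\theta\ \text{ or }\ B_u=e^{-a}B_\theta\}.
\]
Put $z:=2a\tanh(a/2)/\os^2$, so that $|z-\delta|\le Cn^{-2}$. We recall the Burkholder--Davis--Gundy (BDG) inequality \cite[Chapter IV]{RY}: if $N$ is a continuous local martingale with $N_0=0$ and $q>0$, then $E[\sup_u|N_u|^q]$ and $E[\langle N\rangle_\infty^{q/2}]$ are comparable, with constants depending only on $q$.

\begin{lem}\label{exit}
Let $P\in\mathcal P$, let $\theta$ be an a.s.\ finite stopping time and let $\rho=\rho(\theta)$. Then
\begin{gather*}
E_\theta[(\rho-\theta)^2]\le Cn^{-2},\qquad P(B_\rho=e^aB_\theta\,|\,\mathcal F_\theta)=\frac1{1+e^a},\\
E_\theta\Big[\int_\theta^\rho\sigma_u^2\,du\Big]=\os^2z.
\end{gather*}
\end{lem}
\begin{proof}
The local martingale $N=\int\mathbb I_{(\theta,\rho]}B_\theta^{-1}dB$ is bounded by $e^a-1\le Cn^{-1/2}$, and $\langle N\rangle_\infty\ge e^{-2a}\us^2(\rho-\theta)$. The BDG inequality with $q=4$, applied to $\mathbb I_AN$ for $A\in\mathcal F_\theta$, gives the first claim. In particular $\rho<\infty$ a.s., and the second claim follows from $E_\theta[N_\infty]=0$. Finally, by It\^o's formula,
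\[
E_\theta\Big[\int_\theta^\rho\sigma_u^2\,du\Big]=-2E_\theta\Big[\ln\frac{B_\rho}{B_\theta}\Big]=2a\,\frac{e^a-1}{e^a+1}=\os^2z.\qedhere
\]
\end{proof}

Thus, waiting until $\rho(\theta)$ with probability $p$, and doing nothing otherwise, would produce a step of the tree. Its mean duration is $\delta+O(n^{-3/2})$ provided that
\begin{equation}\label{cal}
e^{-4a}z\le p\,E_\theta[\rho(\theta)-\theta]\le z.
\end{equation}
We now choose between the two actions without randomizing. For $0\le k\le n$ and $u\ge0$ define a penalty and its weight by
\[
W_k(u):=1+B_u^2+n(u-k\delta)^2,\qquad \lambda_k:=Kn^{-1/4}(1+2K/n)^{n-k}.
\]
Here $K\ge1$ is a constant such that Lemmas \ref{step} and \ref{last} hold with $C=K$. Those two lemmas rely only on Lemma \ref{exit}. We have
\begin{equation}\label{lambda}
Kn^{-1/4}\le\lambda_k\le Ke^{2K}n^{-1/4},\qquad (1+K/n)\lambda_{k+1}+Kn^{-3/2}\le\lambda_k.
\end{equation}
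Fix a sign $\pm$ and set
\[
U_k(u):=\pm\Big(J_k(B_u)+\int_0^uZ_v\,dv\Big)+\lambda_kW_k(u).
\]
The \emph{greedy rule} is the sequence of stopping times given by $\theta_0:=0$ and
\begin{equation}\label{greedy}
\theta_{k+1}:=\begin{cases}\theta_k&\text{if }U_{k+1}(\theta_k)\le U_k(\theta_k),\\ \rho(\theta_k)&\text{otherwise.}\end{cases}
\end{equation}
It is defined path by path. (If $B_0\ne1$, set all our stopping times to $0$. If $\theta_k=\infty$, set $\theta_{k+1}=\infty$. Both events are null for every $P\in\mathcal P$.) The process $B$ is bounded on $[0,\theta_n]$, and $E_P[\theta_n^2]<\infty$ by Lemma \ref{exit}. Hence $U_k(\theta_k)$ is integrable. Let $\mathcal S_n$ denote the $\{0,\dots,n\}$--valued stopping times of $\{\mathcal F_{\theta_k}\}_{k=0}^n$.

\begin{lem}\label{super}
Let $P\in\mathcal P$ and $m\in\mathcal S_n$. Suppose that for each $k<n$ there is an $\mathcal F_{\theta_k}$--measurable $p_k\in(0,1]$ such that, a.s.\ on $\{k<m,\ \theta_{k+1}>\theta_k\}$, the pair $(\theta_k,p_k)$ satisfies (\ref{cal}) and
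\begin{equation}\label{sign}
\pm\Gamma_k^{p_k}(B_{\theta_k})\le\pm J_k(B_{\theta_k}).
\end{equation}
Then $E_P[U_m(\theta_m)]\le\pm V^{I,n}(0,1)+2\lambda_0$.
\end{lem}
\begin{proof}
The right hand side is $U_0(0)$, so it suffices to show that $E_{\theta_k}[U_{k+1}(\theta_{k+1})]\le U_k(\theta_k)$ on $\{k<m\}$. In the first case of (\ref{greedy}) this holds by definition. In the second case write $\theta=\theta_k$, $\rho=\rho(\theta_k)$ and $p=p_k$. The exit probabilities in Lemma \ref{exit} give
\[
(1-p)J_{k+1}(B_\theta)+pE_\theta[J_{k+1}(B_\rho)]=\Gamma^p_k(B_\theta)-\delta h_k(B_\theta).
\]
Using Lemma \ref{step}, and then (\ref{lambda}) and (\ref{sign}), we obtain
\begin{align*}
&(1-p)U_{k+1}(\theta)+pE_\theta[U_{k+1}(\rho)]\\
&\quad\le\pm\Big(\Gamma_k^p(B_\theta)+\int_0^\theta Z_v\,dv\Big)+\big((1+K/n)\lambda_{k+1}+Kn^{-3/2}\big)W_k(\theta)\le U_k(\theta).
\end{align*}
Since $U_{k+1}(\theta)>U_k(\theta)$ and $p>0$, this forces $E_\theta[U_{k+1}(\rho)]\le U_k(\theta)$.
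\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:4}
Clearly $\underline V^{(I)}\le\overline V^{(I)}$. Therefore the two inequalities below give the existence of the value, by letting $n\to\infty$, and then the error estimate.

In both parts we attach to the stopping times $\gamma,\tau$ of the players an index $m\in\mathcal S_n$ such that
\begin{equation}\label{match}
\theta_{m-1}\wedge T\le\gamma\wedge\tau\ \text{ on }\{m>0\},\qquad \gamma\wedge\tau\le\theta_m\ \text{ on }\{m<n\},
\end{equation}
and we read off the payoff at step $m$:
\begin{equation}\label{hat}
\hat H:=\mathbb I_{\gamma<\tau}\,g_m(B_{\theta_m})+\mathbb I_{\tau\le\gamma}\,f_m(B_{\theta_m})+\int_0^{\theta_m}Z_u\,du.
\end{equation}
By Lemma \ref{last} and (\ref{lambda}), the penalty covers the resulting error:
\begin{equation}\label{cover}
E_P|H(\gamma,\tau)-\hat H|\le E_P[\lambda_mW_m(\theta_m)].
\end{equation}

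\subsection{Proof of the inequality $\overline V^{(I)}(0,1)\le V^{I,n}(0,1)+Cn^{-1/4}$}\label{sec:upper}
\begin{proof}
Use the greedy rule with the sign $+$, and define
\[
\zeta:=n\wedge\min\{k:J_k(B_{\theta_k})=g_k(B_{\theta_k})\},\qquad \gamma:=(\theta_\zeta\wedge T)\mathbb I_{\zeta<n}+T\,\mathbb I_{\zeta=n}\in\mathcal T_T.
\]
Take any $P\in\mathcal P$ and $\tau\in\mathcal T_T$. The index $m:=\zeta\wedge\min\{k:\theta_k\ge\tau\}$ belongs to $\mathcal S_n$ and satisfies (\ref{match}). Put
\[
p_k:=z/E_{\theta_k}[\rho(\theta_k)-\theta_k].
\]
Then (\ref{cal}) holds, and $p_k\in[\us^2/\os^2,1]\subset[\up,1]$ by Lemma \ref{exit}. For $k<m$ we have $J_k<g_k$ at $B_{\theta_k}$, so (\ref{sign}) follows from (\ref{dp}).

If $\gamma<\tau$, then $\zeta<n$ and $\theta_\zeta<\tau$, so $m=\zeta$ and $g_m=J_m$ at $B_{\theta_m}$. As $f_m\le J_m$ always, we get $\hat H\le J_m(B_{\theta_m})+\int_0^{\theta_m}Z_u\,du$. By (\ref{cover}) and Lemma \ref{super},
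\[
E_P[H(\gamma,\tau)]\le E_P[U_m(\theta_m)]\le V^{I,n}(0,1)+2\lambda_0.
\]
This proves the claim, because $\gamma$ depends on neither $P$ nor $\tau$.
\end{proof}

\subsection{Proof of the inequality $\underline V^{(I)}(0,1)\ge V^{I,n}(0,1)-Cn^{-1/4}$}\label{sec:lower}
\begin{proof}
Use the greedy rule with the sign $-$, and define
\[
\eta:=n\wedge\min\{k:J_k(B_{\theta_k})=f_k(B_{\theta_k})\},\qquad \tau:=\theta_\eta\wedge T\in\mathcal T_T.
\]
Let $(p_k,v_k):=(1,\os)$ if $\Gamma^1_k=\Gamma_k$ at $B_{\theta_k}$, and $(p_k,v_k):=(\up,\us)$ otherwise. Since $\Gamma_k^p$ is affine in $p$, we have $\Gamma_k^{p_k}=\Gamma_k$ at $B_{\theta_k}$ in both cases.

The path up to $\theta_k$ determines $v_k$ and the choice in (\ref{greedy}). So we can build a process from a Brownian motion $\beta$, one interval at a time, by starting at $1$ and solving $dB=v_kB\,d\beta$ on $[\theta_k,\theta_{k+1}]$, and $dB=\os B\,d\beta$ after $\theta_n$. Let $P\in\mathcal P$ be its law. On $\{\theta_{k+1}>\theta_k\}$, Lemma \ref{exit} gives
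\[
p_kE_{\theta_k}[\rho(\theta_k)-\theta_k]=p_k\os^2z/v_k^2\in\{z,\ e^{-4a}z\},
\]
so (\ref{cal}) holds there.

Take any $\gamma\in\mathcal T_T$. The index $m:=\eta\wedge\min\{k:\theta_k\wedge T>\gamma\}$ belongs to $\mathcal S_n$ and satisfies (\ref{match}). For $k<m$ we have $J_k>f_k$ at $B_{\theta_k}$, so (\ref{sign}) follows from (\ref{dp}). If $\tau\le\gamma$, then $m=\eta$ and $f_m=J_m$ at $B_{\theta_m}$. As $g_m\ge J_m$ always, we get $\hat H\ge J_m(B_{\theta_m})+\int_0^{\theta_m}Z_u\,du$. By (\ref{cover}) and Lemma \ref{super},
\[
-E_P[H(\gamma,\tau)]\le E_P[U_m(\theta_m)]\le-V^{I,n}(0,1)+2\lambda_0.
\]
This proves the claim, because $P$ and $\tau$ do not depend on $\gamma$.
\end{proof}

\begin{rem}
The stopping time $\gamma$ of Section \ref{sec:upper} is computed from the tree and the observed path, and it is optimal up to $O(n^{-1/4})$. The same is true of the pair $(P,\tau)$ of Section \ref{sec:lower}. Also, the factor $e^{-4a}$ in $\up$, which the embedding in \cite{DG} requires, plays no role here. The proof applies equally to $\up=\us^2/\os^2$.
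\end{rem}

\section{Auxiliary Lemmas}\label{sec:5}
It remains to prove the two estimates which determine $K$. Fix $P\in\mathcal P$. The first estimate concerns a single step.

\begin{lem}\label{step}
Let $k<n$, let $\theta$ be an a.s.\ finite stopping time, let $\rho=\rho(\theta)$, and let $p\in(0,1]$ be $\mathcal F_\theta$--measurable. On the event where (\ref{cal}) holds,
\begin{gather*}
(1-p)W_{k+1}(\theta)+pE_\theta[W_{k+1}(\rho)]\le(1+C/n)W_k(\theta),\\
\Big|pE_\theta\Big[\int_\theta^\rho Z_u\,du\Big]-\delta h_k(B_\theta)\Big|\le Cn^{-3/2}W_k(\theta).
\end{gather*}
\end{lem}
\begin{proof}
Write $x=B_\theta$, $y=\theta-k\delta$, $r=\rho-\theta$ and $b=pE_\theta[r]-\delta$. Then $W_k(\theta)=1+x^2+ny^2$. By (\ref{cal}) and Lemma \ref{exit},
\[
|b|\le Cn^{-3/2},\qquad E_\theta[r^2]\le Cn^{-2},\qquad E_\theta[r]\le Cn^{-1}.
\]
The first claim follows from $E_\theta[B_\rho^2]=x^2+E_\theta[(B_\rho-x)^2]\le(1+C/n)x^2$ and
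\begin{align*}
(1-p)(y-\delta)^2+pE_\theta[(y+r-\delta)^2]&=y^2+2yb+(1-p)\delta^2+pE_\theta[(r-\delta)^2]\\
&\le y^2+Cn^{-2}(1+ny^2).
\end{align*}
For $u\in[\theta,\rho]$, condition (\ref{lip}) gives $|Z_u-h_k(x)|\le C(1+x)(|y|+r+n^{-1/2})$. Hence the left hand side of the second claim is at most
\[
|b\,h_k(x)|+C(1+x)E_\theta[r(|y|+r+n^{-1/2})]\le Cn^{-3/2}(1+x)(1+\sqrt n\,|y|),
\]
and $(1+x)(1+\sqrt n\,|y|)\le2W_k(\theta)$.
\end{proof}

The second estimate concerns the end of the game, and it is the source of the exponent $1/4$.

\begin{lem}\label{last}
Let $\theta_0=0,\theta_1,\dots,\theta_n$ be any stopping times with $\theta_{k+1}\in\{\theta_k,\rho(\theta_k)\}$. Let $\gamma,\tau\in\mathcal T_T$, and let $m\le n$ be a stopping time of $\{\mathcal F_{\theta_k}\}$ which satisfies (\ref{match}). Then, with $\hat H$ given by (\ref{hat}),
\[
E_P|H(\gamma,\tau)-\hat H|\le Cn^{-1/4}E_P[W_m(\theta_m)].
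\]
\end{lem}
\begin{proof}
Put $\nu:=\gamma\wedge\tau$ and
\[
M:=\sup_{u\le T\vee\theta_m}B_u\ge1,\qquad R:=|\theta_m-m\delta|+\max_{k<n}(\theta_{k+1}-\theta_k).
\]
Since $e^{-\os^2u}B_u^2$ is a super--martingale, Doob's inequality gives $E_P[M^2]\le4e^{\os^2T}+4E_P[B_{\theta_m}^2]$. By Lemma \ref{exit}, $\sum_kE_P[(\theta_{k+1}-\theta_k)^2]\le C/n$. Therefore
\begin{equation}\label{MR}
E_P[M^2+nR^2]\le CE_P[W_m(\theta_m)].
\end{equation}

Next, $|\nu-\theta_m|\le R$. Indeed, by (\ref{match}) we have $\nu=\theta_m$ if $m=0$, and otherwise one of the following holds:
\[
\theta_{m-1}\le\nu\le\theta_m,\qquad m\delta\le T=\nu\le\theta_m,\qquad \theta_m<\nu\le T=m\delta.
\]
It follows that $|\nu-m\delta|\le2R$. So (\ref{lip}) and the bound $|h(u,x)|\le L(1+x)$ yield
\[
|H(\gamma,\tau)-\hat H|\le L|B_\nu-B_{\theta_m}|+6LMR.
\]
The quadratic variation of $B$ between the stopping times $\nu\wedge\theta_m$ and $\nu\vee\theta_m$ is at most $\os^2M^2R$. By the BDG inequality with $q=1$,
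\[
E_P|H(\gamma,\tau)-\hat H|\le CE_P[M(\sqrt R+R)].
\]
Finally, $M(\sqrt R+R)\le n^{-1/4}M(1+2\sqrt n\,R)\le n^{-1/4}(2M^2+nR^2)$, and we conclude by (\ref{MR}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} Y. Averboukh, \emph{Approximate solutions of continuous-time stochastic games}, arXiv:1602.04785.

\bibitem{BDG} E. Bayraktar, Y. Dolinsky and J. Guo, \emph{Recombining tree approximations for optimal stopping for diffusions}, SIAM J. Financial Math. \textbf{9} (2018), 602--633.

\bibitem{BY} E. Bayraktar and S. Yao, \emph{On the robust Dynkin game}, Ann. Appl. Probab. \textbf{27} (2017), 1702--1755.

\bibitem{BMZ} J. F. Bonnans, S. Maroso and H. Zidani, \emph{Error estimates for stochastic differential games: the adverse stopping case}, IMA J. Numer. Anal. \textbf{26} (2006), 188--212.

\bibitem{CL} M. G. Crandall and P.-L. Lions, \emph{Two approximations of solutions of Hamilton--Jacobi equations}, Math. Comp. \textbf{43} (1984), 1--19.

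\bibitem{DG} Y. Dolinsky and B. Gottesman, \emph{Numerical scheme for Dynkin games under model uncertainty}, Electron. J. Probab. \textbf{23} (2018), paper no.~74. We follow the numbering of arXiv:1707.00033.

\bibitem{ES} P. Erd\H{o}s and J. L. Selfridge, \emph{On a combinatorial game}, J. Combin. Theory Ser. A \textbf{14} (1973), 298--301.

\bibitem{J} E. R. Jakobsen, \emph{On error bounds for monotone approximation schemes for multi-dimensional Isaacs equations}, arXiv:math/0409389.

\bibitem{JPR} E. R. Jakobsen, A. Picarelli and C. Reisinger, \emph{Improved order 1/4 convergence for piecewise constant policy approximation of stochastic control problems}, arXiv:1901.01193.

\bibitem{Ki} Y. Kifer, \emph{Error estimates for binomial approximations of game options}, Ann. Appl. Probab. \textbf{16} (2006), 984--1033; correction with Y. Dolinsky, ibid. \textbf{18} (2008), 1271--1277.

\bibitem{KS} N. N. Krasovskii and A. I. Subbotin, \emph{Game-Theoretical Control Problems}, Springer, 1988.

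\bibitem{Kr} N. V. Krylov, \emph{On the rate of convergence of finite-difference approximations for Bellman equations with Lipschitz coefficients}, arXiv:math/0411248.

\bibitem{R} P. Raghavan, \emph{Probabilistic construction of deterministic algorithms: approximating packing integer programs}, J. Comput. System Sci. \textbf{37} (1988), 130--143.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\end{thebibliography}

\end{document}
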